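\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{props}[thms]{Proposition}
\newtheorem{lems}[thms]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}[thms]{Definition}
\newtheorem{notas}[thms]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Kam}{\widetilde{Sq}^0_*}

\begin{document}

\title[The squaring operation and the Pl\"ucker relations]
{The squaring operation and the Pl\"ucker relations\\ in the hit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_k=\F[x_1,\ldots,x_k]$, regarded as a module over the mod-2 Steenrod algebra $\mathcal A$, and let $QP_k=\F\otimes_{\mathcal A}P_k$. By a long computation with admissible monomials, N.~Sum showed that the kernel of Kameko's squaring operation on $QP_5$ has dimension $3255$ in degree $2^{d+s+t}+2^{d+s}+2^d-3$, for $d\geqslant 6$ and $s,t\geqslant 4$.

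We give a short proof of this theorem, in which the kernel appears as a direct sum indexed by the planes in $\F^k$. The argument works for every $k\geqslant 3$, and so it also proves Sum's conjecture on the dimension of the kernel.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $P_k=\F[x_1,\ldots,x_k]$ be the polynomial algebra on $k$ generators of degree 1. The mod-2 Steenrod algebra $\mathcal A$ acts on it through the rule $Sq(x_i)=x_i+x_i^2$ and the Cartan formula. The elements of $\mathcal A^+P_k$ are said to be \textit{hit}, and the \textit{Peterson hit problem} is to determine the quotient
\[QP_k=P_k/\mathcal A^+P_k.\]
We write $(QP_k)_n$ for its part of degree $n$, and $[f]$ for the class of a polynomial $f$. The answer is due to Peterson \cite{pe} for $k\leqslant 2$, to Kameko \cite{ka} for $k=3$, and to Sum \cite{su15} for $k=4$. The books of Walker and Wood \cite{ww18} give a full account of the subject.

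Let $\mu(n)$ be the least number of integers of the form $2^u-1$, $u>0$, with sum $n$. If $\mu(n)=r>0$, then we can write
\begin{equation}\label{deg}
n=\sum_{1\leqslant i\leqslant r}(2^{d_i}-1),\qquad d_1>\cdots>d_{r-1}\geqslant d_r>0 .
\end{equation}
For such a degree we always put
\[d=d_r,\qquad m=\sum_{1\leqslant i<r}(2^{d_i-d}-1).\]
Theorems of Wood \cite{wo} and Kameko \cite{ka} leave only the degrees with $r<k$ to be studied. For $r=k-1$ and large $d$, the work of Crabb and Hubbuck \cite{ch}, Repka and Selick \cite{rs}, Nam \cite{na} and Sum \cite{su10,su15} led to the formula $\dim(QP_k)_n=(2^k-1)\dim(QP_{k-1})_m$.

For $r=k-2$, one has to understand Kameko's squaring operation. Let $\varphi:P_k\to P_k$ be the linear map which sends a monomial $x_1\cdots x_ky^2$ to $y$ and kills all other monomials. It satisfies $\varphi Sq^{2j}=Sq^j\varphi$ and $\varphi Sq^{2j+1}=0$, so it induces surjections
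\[(\Kam)_{(k,n)}:(QP_k)_n\longrightarrow (QP_k)_{(n-k)/2}.\]

\begin{con}[Sum \cite{su10}; see {\cite[Conjecture 1.1]{su23}}]\label{conj}
Let $k\geqslant 3$ and let $n$ be as in \eqref{deg} with $r=k-2$. Suppose that $d_{k-2}>k$ and that $d_{i-2}-d_{i-1}>i$ for $3\leqslant i\leqslant k-1$. Then
\[\dim\Ker(\Kam)_{(k,n)}=\prod_{3\leqslant i\leqslant k}(2^i-1).\]
\end{con}

The cases $k\leqslant 4$ follow from the computations quoted above. The case $k=5$ is contained in the main theorem of \cite{su23}.

\begin{thm}[Sum {\cite[Theorem 1.2]{su23}}]\label{five}
For $n=2^{d+s+t}+2^{d+s}+2^d-3$ with $d\geqslant 6$ and $s,t\geqslant 4$, the kernel of $(\Kam)_{(5,n)}$ has dimension $(2^3-1)(2^4-1)(2^5-1)=3255$.
\end{thm}

In \cite{su23}, the upper bound comes from finding the 155 admissible monomials of weight vector $(3,\ldots,3)$ in $P_5$, which takes more than fifty explicit identities in degrees up to 93. The lower bound comes from a result of Walker and Wood together with the computation of $QP_4$. We obtain both bounds at once from the following theorem.

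\begin{thm}\label{main}
Let $k\geqslant 3$ and let $n$ be as in \eqref{deg} with $r=k-2$. If $d\geqslant k+1$, then $\Ker(\Kam)_{(k,n)}$ is a direct sum of copies of $(QP_{k-2})_m$, one for each plane in $\F^k$. Hence
\[\dim\Ker(\Kam)_{(k,n)}=\frac{(2^k-1)(2^{k-1}-1)}{3}\,\dim(QP_{k-2})_m .\]
\end{thm}

\begin{corl}\label{corconj}
Conjecture \ref{conj} is true for all $k\geqslant3$. Its conclusion holds as soon as $d_{k-2}\geqslant k+1$ and $d_j-d_{j+1}\geqslant j+2$ for $1\leqslant j\leqslant k-3$.
\end{corl}

Theorem \ref{five} is a special case of this corollary. As far as we know, the conjecture was open for $k\geqslant 6$. For $k=5$, Sum \cite{su26} has announced the formula of Theorem \ref{main} for all $d\geqslant 5$, with proofs to appear. Our argument does not reach the value $d=5$.

The proof has two parts. First, the operators $[g]\mapsto[(x_1\cdots x_k/x_ix_j)\,g^2]$ commute and satisfy the Pl\"ucker relations, together with a Frobenius twist of them. Second, the algebra defined by these relations is, in degree $d\geqslant k+1$, the space of functions on the set of planes in $\F^k$. To see this we work on one affine chart of the Grassmannian and apply Nakayama's lemma to its group of translations. No admissible monomials are used. Apart from the formal properties of $\varphi$, the only result on the hit problem that we quote in proving Theorem \ref{five} is Silverman's criterion \cite{si}.

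Several ingredients come from earlier work. The use of Silverman's criterion, the reduction in Lemma \ref{kernel}, the relation \eqref{lin} and the factorization $3255=155\cdot 21$ are all in \cite{su23}. Indexing classes by subspaces and flags goes back to Crabb and Hubbuck \cite{ch} and to Walker and Wood \cite{ww09}, and detecting them by restriction maps is used in \cite{su15,su23}. Straightening relations of Pl\"ucker type in $QP_k$ occur in Walker and Wood \cite{ww07}. Drawing products of $2\times2$ minors as graphs is a classical device of invariant theory; see \cite{hmsv}.

In Section \ref{s2} we define the operators and reduce the problem to a statement about the algebra that they generate. Section \ref{s3} contains the proof of Theorem \ref{main}. In Section \ref{s4} we deduce Corollary \ref{corconj} and Theorem \ref{five}.

\section{Preliminaries}\label{s2}

Throughout this section, $n$ is as in \eqref{deg} with $1\leqslant r<k$.

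\subsection{A criterion for hit polynomials}

\begin{notas}
For $I\subset\{1,\ldots,k\}$, put $X_I=\prod_{j\notin I}x_j$. We write $X=X_\emptyset$, $X_{ab}=X_{\{a,b\}}$, and so on. For $0\leqslant h\leqslant d$, put
\[n_h=\sum_{1\leqslant i\leqslant r}(2^{d_i-h}-1),\qquad Q_h=(QP_k)_{n_h}.\]
Thus $n_0=n$, $n_d=m$ and $n_h=r+2n_{h+1}$.
\end{notas}

\begin{thms}[Silverman {\cite[Theorem 1.2]{si}}]\label{silverman}
If $f,g\in P_k$ are homogeneous and $\deg f<(2^e-1)\mu(\deg g)$, then $fg^{2^e}$ is hit.
\end{thms}

We need only $e=1$, which is Wood's theorem \cite{wo}, and $e=2$.

\begin{lems}\label{hit}
Let $0\leqslant h<h+e\leqslant d$. If $f,g$ are homogeneous, $fg^{2^e}$ has degree $n_h$ and $\deg f<r(2^e-1)$, then $fg^{2^e}$ is hit. In particular, for $h<d$, a monomial of degree $n_h$ with fewer than $r$ odd exponents is hit.
\end{lems}

\begin{proof}
Since $n_h=r(2^e-1)+2^en_{h+e}$, there is $j\geqslant1$ such that $\deg g=n_{h+e}+j$ and
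\[\deg f=r(2^e-1)-2^ej<(2^e-1)(r-j).\]
So it suffices to show that $\mu(n_{h+e}+j)\geqslant r-j$. If this failed, $n_{h+e}+r-1$ would be a sum of $r-1-j$ powers of 2. But this number equals $\sum_{i<r}2^{d_i-h-e}+(2^{d-h-e}-1)$, which has at least $r-1$ ones in its binary expansion.
\end{proof}

\subsection{The operators $T_I$ and the Pl\"ucker coordinates}

For any $I$ and any $j>0$, the Cartan formula gives
\begin{equation}\label{cartan}
X_I(Sq^jg)^2=Sq^{2j}(X_Ig^2)+\sum_{1\leqslant i\leqslant j}Sq^{2i}(X_I)(Sq^{j-i}g)^2,
\end{equation}
and every monomial in the last sum has fewer odd exponents than $X_I$. By Lemma \ref{hit}, the following operators are therefore well defined.

\begin{defns}
Let $Q=\bigoplus_{0\leqslant h\leqslant d}Q_h$. For $|I|=k-r$, the linear operator $T_I$ on $Q$ is zero on $Q_0$, and for $h\geqslant1$ it is given by
\[T_I:Q_{h}\to Q_{h-1},\qquad T_I[g]=[X_Ig^2].\]
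\end{defns}

If $|J|=k-r-1$, then $Sq^1(X_Jg^2)=\sum_{i\notin J}X_{J\cup i}(x_ig)^2$. Hence
\begin{equation}\label{lin}
\sum_{i\notin J}T_{J\cup i}[x_ig]=0\qquad\text{whenever }\deg g=n_h-1 .
\end{equation}

Let $\Gr$ be the set of $(k-r)$-dimensional subspaces $L$ of $\langle x_1,\ldots,x_k\rangle=\F^k$. For a finite set $S$, let $\mathcal F(S)$ be the space of functions $S\to\F$. The Pl\"ucker coordinate $p_I(L)\in\F$ is the minor, with columns $I$, of a matrix whose rows form a basis of $L$. It equals 1 exactly when the $x_j$, $j\notin I$, are independent modulo $L$. The linear forms
\[\ell_J=\sum_{i\notin J}p_{J\cup i}(L)\,x_i,\qquad |J|=k-r-1,\]
lie in $L$ and span it; indeed, if $p_I(L)=1$, then the $\ell_{I\setminus a}$, $a\in I$, form the echelon basis of $L$ with pivots in $I$.

\begin{props}\label{reduce}
Let $M$ be a graded quotient of the polynomial algebra on symbols $p_I$ of degree $1$, where $|I|=k-r$. Suppose that
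\begin{enumerate}
\item[i)] letting $p_I$ act as $T_I$ makes $Q$ an $M$-module;
\item[ii)] evaluation of the Pl\"ucker coordinates defines a map $M\to\mathcal F(\Gr)$, which is surjective on $M_{d-1}$ and bijective on $M_d$.
\end{enumerate}
Then the subspace $M_dQ_d$ of $(QP_k)_n$ is isomorphic to $\bigoplus_{L\in\Gr}(QP_r)_m$.
\end{props}

\begin{proof}
For $L\in\Gr$, let $\rho_L:P_k\to P_k/(L)\cong P_r$ be the projection, which is a map of $\mathcal A$-algebras. It induces a surjection $Q_d\to(QP_r)_m$, whose kernel is spanned by the classes $[\ell g]$ with $\ell\in L$.

Choose $f_L\in M_{d-1}$ and $e_L\in M_d$ which evaluate to the characteristic function of $\{L\}$. By ii), the $e_L$ form a basis of $M_d$, and $f_Lp_I=p_I(L)e_L$. Applying $f_L$ to \eqref{lin} with $h=d$ gives $e_L[\ell_Jg]=0$ for all $J$. So $e_L[g]$ depends only on $[\rho_Lg]$, and we get a surjection
\[\varepsilon:\bigoplus_{L\in\Gr}(QP_r)_m\longrightarrow M_dQ_d,\qquad ([\rho_Lg_L])_L\longmapsto\sum_Le_L[g_L].\]

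Now $\rho_L(X_I)$ is a product of $r$ linear forms in $r$ variables. The coefficient of $x_1\cdots x_r$ in it is their determinant, which is $p_I(L)$. So Kameko's map $\varphi$ on $P_r$ satisfies $\varphi\rho_L(X_Ig^2)=p_I(L)\rho_L(g)$. Consequently the map $\pi_L:Q_0\to(QP_r)_m$ induced by $\varphi^d\rho_L$ satisfies
\[\pi_L(f[g])=f(L)[\rho_Lg]\qquad\text{for }f\in M_d,\ [g]\in Q_d.\]
Thus $(\pi_L)_L$ is a left inverse of $\varepsilon$.
\end{proof}

\section{The kernel of Kameko's squaring operation}\label{s3}

In this section $r=k-2\geqslant1$ and $d\geqslant k+1$, so $\Gr$ is the set of planes in $\F^k$. We write $T_{ij}=T_{ji}$ for $T_{\{i,j\}}$ and put $T_{ii}=0$. The same conventions apply to the $p_{ij}$. We shall apply Proposition \ref{reduce} to the algebra $M$ defined below. Its two hypotheses are checked in Subsections \ref{s31} and \ref{s32}.

\subsection{Relations among the operators $T_{ij}$}\label{s31}

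\begin{defns}
Let $M$ be the commutative $\F$-algebra generated by the $p_{ij}$, subject to the relations
\begin{align}
p_{av}p_{bc}+p_{bv}p_{ac}+p_{cv}p_{ab}&=0,\label{P}\\
p_{av}^2p_{bc}+p_{bv}^2p_{ac}+p_{cv}^2p_{ab}&=0,\label{F}
\end{align}
for all $a,b,c,v\in\{1,\ldots,k\}$. The relations are trivial unless $a,b,c$ are distinct.
\end{defns}

\begin{lems}\label{module}
Letting $p_{ij}$ act as $T_{ij}$ makes $Q$ an $M$-module.
\end{lems}

\begin{proof}
Relation \eqref{lin} now reads
\begin{equation}\label{lin2}
\sum_iT_{iv}[x_ig]=0 .
\end{equation}
Let $a,b,c$ be distinct, let $[u]\in Q_h$ with $h\geqslant1$, and take $g=X_{abc}u^2$. Then $[x_ag]=T_{bc}[u]$, and similarly for $x_b$ and $x_c$. For any other $i$, the monomials of $x_ig$ have $r-2$ odd exponents, so $[x_ig]=0$ by Lemma \ref{hit}. Hence
\begin{equation}\label{PT}
T_{av}T_{bc}+T_{bv}T_{ac}+T_{cv}T_{ab}=0 .
\end{equation}
Next take $g=X_wu^2$ in \eqref{lin2}, where $\deg u=n_h-1$ and $h\geqslant2$. We have $x_wg=Xu^2$, and $x_ig=X_{iw}(x_iu)^2$ for $i\neq w$. Therefore
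\begin{equation}\label{carry}
T_{wv}[Xu^2]=\sum_iT_{iv}T_{iw}[x_iu].
\end{equation}
For $w=v$, this is \eqref{lin2} with $T_{iv}^2$ in place of $T_{iv}$. The substitution that gave \eqref{PT} then gives $T_{av}^2T_{bc}+T_{bv}^2T_{ac}+T_{cv}^2T_{ab}=0$.

It remains to show that the operators commute. The case $v=a$ of \eqref{PT} says that $T_{ab}$ and $T_{ac}$ commute. Now let $a,b,c,v$ be distinct, let $[u]\in Q_h$ with $h\geqslant2$, and put $g=X_{abcv}u^2$. We have
\[Sq^2(Xg^2)=\sum_{i<j}X_{ij}(x_ix_jg)^2+\sum_{l\neq a,b,c,v}XX_{abcvl}^2(x_lu)^4 .\]
The last sum is hit by Lemma \ref{hit} with $e=2$, because $k+2(k-5)<3r$. By the same lemma with $e=1$, $[x_ix_jg]=0$ unless $i,j\in\{a,b,c,v\}$. The six remaining terms give the commutator relation
\[[T_{av},T_{bc}]+[T_{bv},T_{ac}]+[T_{cv},T_{ab}]=0 .\]
Adding \eqref{PT} to the same relation with $a$ and $v$ interchanged shows that the last two commutators have sum zero. So $[T_{av},T_{bc}]=0$.
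\end{proof}

\begin{lems}\label{kernel}
We have $\Ker(\Kam)_{(k,n)}=M_dQ_d$.
\end{lems}

\begin{proof}
Let $h<d$. By Lemma \ref{hit} and parity, a monomial of degree $n_h$ which is not hit has $k-2$ or $k$ odd exponents. So every element of $Q_h$ has the form $\xi+[Xu^2]$ with $\xi\in M_1Q_{h+1}$.

For $h=0$, Kameko's operation sends this element to $[u]$. If $u$ is hit, then \eqref{cartan} with $I=\emptyset$ shows that $[Xu^2]\in M_1Q_1$. Hence the kernel is $M_1Q_1$. For $1\leqslant h<d$, relation \eqref{carry} shows that $M_1Q_h=M_2Q_{h+1}$. Thus $M_1Q_1=M_2Q_2=\cdots=M_dQ_d$.
\end{proof}

\subsection{The algebra $M$ and functions on planes}\label{s32}

Represent a plane $L$ by a $2\times k$ matrix with columns $z_1,\ldots,z_k\in\F^2$, so that $p_{ij}(L)=\det(z_i,z_j)$. These values satisfy the Pl\"ucker relation \eqref{P}. They lie in $\F$, so they also satisfy \eqref{F}. Hence evaluation $M\to\mathcal F(\Gr)$ is defined.

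\begin{props}\label{functions}
For $d\geqslant k+1$, evaluation is surjective on $M_{d-1}$ and bijective on $M_d$.
\end{props}

The proof uses three lemmas. We regard a monomial in the $p_{ij}$ as a graph on the vertices $1,\ldots,k$, with one edge $ij$ for each factor $p_{ij}$. Multiple edges are allowed, and a double edge counts as a cycle. A graph with a loop represents zero. Note that a graph with at least $k$ edges contains a cycle.

\begin{lems}\label{support}
Two monomials of degree $d$ which involve the same generators $p_{ij}$ are equal in $M$.
\end{lems}

\begin{proof}
It suffices to show that, for a monomial $f$ of degree $d-1$, the product $fp$ is the same for all edges $p$ of $f$. The case $v=a$ of \eqref{F} is $p_{ab}^2p_{ac}=p_{ab}p_{ac}^2$. So $fp=fq$ if $p$ and $q$ are adjacent edges of $f$, and hence if they lie in the same component.

Since $d-1\geqslant k$, some edge $bc$ of $f$ lies on a cycle. Let $av$ be an edge in another component, and write $f=p_{av}p_{bc}g$. Adding \eqref{F} to the same relation with $b$ and $v$ interchanged, and multiplying by $g$, we get
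\[f\,(p_{av}+p_{bc})=p_{ab}p_{cv}g\,(p_{ab}+p_{cv}).\]
The graph $g$ contains a path from $b$ to $c$. So $ab$ and $cv$ lie in one component of $p_{ab}p_{cv}g$, and the right side is zero.
\end{proof}

We now pass to the chart $U=\{L\in\Gr:p_{12}(L)=1\}$. A plane in $U$ has a unique matrix in which $z_1,z_2$ is the standard basis, and then $z_3,\ldots,z_k$ are arbitrary. For $a\geqslant3$, consider the translations
\[\sigma_a:z_a\mapsto z_a+z_1,\qquad \tau_a:z_a\mapsto z_a+z_2 .\]
They generate an elementary abelian 2-group $G$ which acts simply transitively on $U$.

The group $G$ also acts on $M$, compatibly with evaluation. For $b\neq a$,
\[\sigma_a(p_{ab})=p_{ab}+p_{1b},\qquad\tau_a(p_{ab})=p_{ab}+p_{2b},\]
and the other generators are fixed. To see that the relations are preserved, extend $p_{ij}$ to an alternating bilinear function of two vectors in $\F^k$. The left sides of \eqref{P} and \eqref{F} are then additive in each of $a,b,c,v$.

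Since $G$ fixes $p_{12}$, the space $N=p_{12}M_{d-1}$ is an $\F[G]$-module. Let $\mathfrak a$ be the augmentation ideal of $\F[G]$. For homogeneous $f\in M$ of degree at most $d-1$, put
\[\langle f\rangle=p_{12}^{\,d-\deg f}f\in N .\]
For two such elements, write $f\sim g$ if $\langle f\rangle+\langle g\rangle\in\mathfrak aN$. As long as all degrees are at most $d-1$, we have
\begin{equation}\label{rules}
p_{12}f\sim f,\qquad (\gamma+1)f\sim0\quad(\gamma\in G),\qquad p_{ij}^2f\sim p_{ij}f .
\end{equation}
The first two rules hold by definition, and the third by Lemma \ref{support}.

\begin{lems}\label{leaf}
Let $f$ be a monomial of degree at most $d-2$ in which some vertex $a\geqslant3$ has valency $0$ or $1$. Then $f\sim0$.
\end{lems}

\begin{proof}
If $a$ has valency 0, then $f\sim p_{12}f=(\sigma_a+1)(p_{2a}f)\sim0$. Otherwise $f=p_{ab}g$, where $g$ does not involve $a$. By \eqref{P},
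\begin{align*}
(\sigma_a+1)(p_{2a}p_{ab})+(\tau_a+1)(p_{1a}p_{ab})&=p_{2a}p_{1b}+p_{1a}p_{2b}+p_{12}(p_{1b}+p_{2b})\\
&=p_{12}(p_{ab}+p_{1b}+p_{2b}).
\end{align*}
Multiplying by $g$ gives $f\sim p_{1b}g+p_{2b}g$. In both of these terms, $a$ has valency 0.
\end{proof}

\begin{lems}\label{cyclic}
Let $H=p_{12}p_{23}\cdots p_{k-1,k}\,p_{k1}$. Then $\langle H\rangle$ generates the $\F[G]$-module $N$.
\end{lems}

\begin{proof}
Since $G$ is a 2-group, $\mathfrak a$ is nilpotent. By Nakayama's lemma, it is enough to show that every monomial $f$ of degree at most $d-1$ satisfies $f\sim0$ or $f\sim H$. We shall use \eqref{P} multiplied by $p_{bc}$, namely
\begin{equation}\label{slide}
p_{ab}p_{bc}\,p_{cv}=p_{ac}\,p_{cb}p_{bv}+p_{bc}^2p_{av}.
\end{equation}

\smallskip
\textit{Step 1: we may assume that $f$ has no double edge and that each component is a tree or a cycle.}
A double edge lets us lower the degree of $f$, by \eqref{rules}. Suppose that $f$ has no double edge, but contains a cycle $C$ and a further edge $cv$ with $c$ on $C$. Let $a,b,c$ be consecutive vertices of $C$, and apply \eqref{slide}. The second term has a double edge. The first term contains a shorter cycle, in which $ac$ replaces $ab$ and $bc$, together with the further edge $cb$. By induction on the length of $C$, $f$ is a sum of monomials with a double edge. Induction on the degree completes the step.

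\smallskip
\textit{Step 2: we may assume that $\deg f=k$ and that every vertex $a\geqslant3$ has valency $2$.}
After Step 1 we have $\deg f\leqslant k$, with equality only if every vertex lies on a cycle. In that case we are done. If $\deg f\leqslant k-1\leqslant d-2$, then by Lemma \ref{leaf} we may assume that only the vertices 1 and 2 can have valency less than 2. A tree component with an edge is then a path from 1 to 2, so every vertex $a\geqslant3$ has valency 2. Multiply $f$ by a power of $p_{12}$ to make its degree $k$. From now on double edges are allowed again.

\smallskip
\textit{Step 3: we may also assume that all edges of $f$ lie in one component.}
As $f$ has $k$ edges, some edge $bc$ lies on a cycle. If $av$ is an edge in another component, replace $p_{av}p_{bc}$ by $p_{bv}p_{ac}+p_{cv}p_{ab}$. In both terms the two components have merged, and all valencies are unchanged.

\smallskip
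\textit{Step 4: conclusion.}
The valencies of 1 and 2 now add up to 4. So $f$ is obtained from a connected graph $\Gamma$ with two edges, possibly loops, and with vertices among $1,2$, by inserting the vertices $3,\ldots,k$ into its edges.

Let $b\geqslant3$. If $f=p_{ab}p_{bc}p_{cv}g$, where $g$ does not involve $b$, then
\[p_{bc}^2p_{av}g\sim p_{bc}p_{av}g\sim0\]
by \eqref{rules} and Lemma \ref{leaf}. So \eqref{slide} gives
\[p_{ab}p_{bc}\,p_{cv}\,g\sim p_{ac}\,p_{cb}p_{bv}\,g ,\]
whether or not $a,c,v$ are distinct. In words, $b$ may be removed from the edge $ac$ and inserted into the adjacent edge $cv$. By connectedness, it may be moved to any edge. We can therefore place $3,\ldots,k$, in this order, on whichever edge of $\Gamma$ we choose. If $\Gamma$ has a loop, we choose the other edge; the loop remains and $f\sim0$. Otherwise both edges of $\Gamma$ join 1 to 2, and $f\sim H$.
\end{proof}

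\begin{proof}[Proof of Proposition \ref{functions}]
Identify $\mathcal F(U)$ with the functions on $\Gr$ that vanish outside $U$. It is a free module of rank one over the local ring $\F[G]$, so it is generated by any function whose values have sum 1. For $y,z\in\F^2$ we have
\[\sum_{w\in\F^2}\det(y,w)\det(w,z)=\det(y,z).\]
Summing over $z_3,\ldots,z_k$ in turn gives $\sum_{L\in U}H(L)=\det(z_1,z_2)^2=1$. So $H$ generates $\mathcal F(U)$. This has two consequences. First, $p_{12}M_{d-2}$ maps onto $\mathcal F(U)$, because it is stable under $G$ and contains $p_{12}^{d-1-k}H$. Second, $N=p_{12}M_{d-1}$ maps isomorphically onto $\mathcal F(U)$, because $\dim N\leqslant|G|=|U|$ by Lemma \ref{cyclic}. By symmetry, both statements hold for every generator $p=p_{ij}$ and its chart.

Given $L\in\Gr$, choose a generator $p$ with $p(L)=1$, and an element $f_L\in pM_{d-2}$ which evaluates to the characteristic function of $\{L\}$. The $f_L$ show that evaluation is surjective on $M_{d-1}$. Put $e_L=pf_L$. If $q$ is any generator with $q(L)=1$, then $qf_L$ and $e_L$ both lie in $pM_{d-1}$ and have the same values. So $e_L=qf_L\in qM_{d-1}$. It follows that the $e_L$ with $q(L)=1$ form a basis of $qM_{d-1}$. Hence the $e_L$ span $M_d=\sum_q qM_{d-1}$. Since they evaluate to a basis of $\mathcal F(\Gr)$, evaluation is bijective on $M_d$.
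\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{module} and Proposition \ref{functions} are the two hypotheses of Proposition \ref{reduce}. By Lemma \ref{kernel}, the space $M_dQ_d$ described there is the kernel. Finally, $\F^k$ contains $(2^k-1)(2^{k-1}-1)/3$ planes.
\end{proof}

\section{Applications to Sum's conjecture and to the case $k=5$}\label{s4}

It remains to find $\dim(QP_{k-2})_m$. The formula that we need is known, and in a wider range of degrees (see Nam \cite{na} and Sum \cite[Theorem 1.3]{su15}). We include a proof, since it follows quickly from Proposition \ref{reduce}.

\begin{prop}\label{lines}
Let $k\geqslant2$ and let $n$ be as in \eqref{deg} with $r=k-1$. If $d\geqslant k+1$, then $\dim(QP_k)_n=(2^k-1)\dim(QP_{k-1})_m$.
\end{prop}

\begin{proof}
The operators are now $T_1,\ldots,T_k$, and \eqref{lin} reads $\sum_iT_i[x_ig]=0$. Taking $g=X_{ab}u^2$ gives $T_aT_b=T_bT_a$, by Lemma \ref{hit}. Taking $g=Xu^2$ gives $\sum_iT_i^2[x_iu]=0$, and then $u=X_{ab}w^2$ gives $T_a^2T_b=T_b^2T_a$. So $Q$ is a module over
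\[M'=\F[p_1,\ldots,p_k]/(p_a^2p_b+p_ap_b^2).\]
A monomial in $M'$ depends only on its degree and on the set of generators that it involves. The $2^k-1$ square-free monomials of positive degree give a basis of the functions on $\Gr=\F^k\setminus\{0\}$. Hence evaluation is bijective on $M'_e$ for all $e\geqslant k$, and Proposition \ref{reduce} applies. By Lemma \ref{hit} and parity, $Q_h=M'_1Q_{h+1}$ for $h<d$. So $M'_dQ_d=(QP_k)_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corconj}]
For $0\leqslant j\leqslant k-3$, put $m_j=\sum_{1\leqslant i\leqslant j}(2^{d_i-d_{j+1}}-1)$. Then $m_0=0$ and $m_{k-3}=m$. For $j\geqslant1$ we have $d_j-d_{j+1}\geqslant j+2$, so Proposition \ref{lines} gives
\[\dim(QP_{j+1})_{m_j}=(2^{j+1}-1)\dim(QP_j)_{m_{j-1}}.\]
Hence $\dim(QP_{k-2})_m=\prod_{1\leqslant i\leqslant k-2}(2^i-1)$, and Theorem \ref{main} gives the stated dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
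Apply Corollary \ref{corconj} with $k=5$ and $(d_1,d_2,d_3)=(d+s+t,\,d+s,\,d)$. Its hypotheses are $d\geqslant6$, $s\geqslant4$ and $t\geqslant3$. The dimension is $155\cdot7\cdot3=3255$.
\end{proof}

As in \cite{su23}, one can add the known dimension of the image of Kameko's operation. This last statement is the only one for which we rely on the computation of $QP_4$.

\begin{corl}[Sum {\cite[Corollary 1.3]{su23}}]
For $n$ as in Theorem \ref{five}, we have $\dim(QP_5)_n=13020$.
\end{corl}

\begin{proof}
The degree $(n-5)/2$ has the form \eqref{deg} with exponents $d+s+t-1$, $d+s-1$, $d-2$, $d-2$. By \cite[Theorem 1.3]{su15}, the formula of Proposition \ref{lines} holds whenever $d_{k-1}\geqslant k-1\geqslant3$. By \cite[Theorem 1.4]{su15}, $QP_4$ has dimension 315 in degree $2^{s+t+1}+2^{s+1}-2$ for $s,t\geqslant4$. So the image has dimension $31\cdot315=9765$, and $9765+3255=13020$.
\end{proof}

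\begin{thebibliography}{99}

\bibitem{ch} M. C. Crabb and J. R. Hubbuck, \textit{Representations of the homology of $BV$ and the Steenrod algebra II}, Progr. Math. 136 (1996), 143--154.

\bibitem{hmsv} B. Howard, J. Millson, A. Snowden and R. Vakil, \textit{The equations for the moduli space of $n$ points on the line}, Duke Math. J. 146 (2009), 175--226.

\bibitem{ka} M. Kameko, \textit{Products of projective spaces as Steenrod modules}, Ph.D. thesis, The Johns Hopkins University, 1990.

\bibitem{na} T. N. Nam, \textit{$\mathcal A$-g\'en\'erateurs g\'en\'eriques pour l'alg\`ebre polynomiale}, Adv. Math. 186 (2004), 334--362.

\bibitem{pe} F. P. Peterson, \textit{Generators of $H^*(\mathbb RP^\infty\times\mathbb RP^\infty)$ as a module over the Steenrod algebra}, Abstracts Amer. Math. Soc. 833 (1987), 55--89.

\bibitem{rs} J. Repka and P. Selick, \textit{On the subalgebra of $H_*((\mathbb RP^\infty)^n;\F)$ annihilated by Steenrod operations}, J. Pure Appl. Algebra 127 (1998), 273--288.

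\bibitem{si} J. H. Silverman, \textit{Hit polynomials and conjugation in the dual Steenrod algebra}, Math. Proc. Cambridge Philos. Soc. 123 (1998), 531--547.

\bibitem{su10} N. Sum, \textit{The negative answer to Kameko's conjecture on the hit problem}, Adv. Math. 225 (2010), 2365--2390.

\bibitem{su15} N. Sum, \textit{On the Peterson hit problem}, Adv. Math. 274 (2015), 432--489.

\bibitem{su23} N. Sum, \textit{The squaring operation and the hit problem for the polynomial algebra in a type of generic degree}, J. Algebra 622 (2023), 165--196; arXiv:2301.01535.

\bibitem{su26} N. Sum, \textit{On the hit problem of rank five}, preprint (2026), arXiv:2609.32475.

\bibitem{ww07} G. Walker and R. M. W. Wood, \textit{Young tableaux and the Steenrod algebra}, Geom. Topol. Monogr. 11 (2007), 379--397.

\bibitem{ww09} G. Walker and R. M. W. Wood, \textit{Flag modules and the hit problem for the Steenrod algebra}, Math. Proc. Cambridge Philos. Soc. 147 (2009), 143--171.

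\bibitem{ww18} G. Walker and R. M. W. Wood, \textit{Polynomials and the mod 2 Steenrod algebra}, Vols. 1 and 2, London Math. Soc. Lecture Note Ser. 441 and 442, Cambridge University Press, 2018.

\bibitem{wo} R. M. W. Wood, \textit{Steenrod squares of polynomials and the Peterson conjecture}, Math. Proc. Cambridge Philos. Soc. 105 (1989), 307--309.

\end{thebibliography}

\end{document}
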